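\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\bh}{\mathbf h}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Light-tailed configurations and the $1/e$ problem for hypercube statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the number of points that a set $S\subseteq\{0,1\}^n$ has in a random $d$-dimensional subcube. Alon, Axenovich and Goldwasser conjectured that $\P(X=1)\le 1/e+o(1)$ for large $d$ and $n$. We prove this whenever $X$ is not heavy-tailed; for example, it is enough that $\E X^3\le 2^{o(d)}$. The reason is that every such set meets random subcubes in the same way as a multiset meets random affine flats. The conjecture remains open for heavy-tailed sets.

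With no assumption on $S$, we show that the statistics constant $\lambda(d,s)$ equals $1-(1+o(1))/s$ for large powers of two $s=o(d)$. We also show that it always exceeds $0.324$, answering a question of the same authors.
\end{abstract}

\section{Introduction}\label{se:intro}

The \emph{$n$-cube} $Q_n$ has vertex set $\{0,1\}^n$, and its edges are the pairs at Hamming distance~1. We get a \emph{$d$-subcube} by choosing $d$ \emph{flip coordinates} and prescribing the values of all the others. Subsets of $\{0,1\}^n$ are called \emph{configurations}.

For a configuration $S$, let $X=X(S,d)$ be the number of points of $S$ in a uniformly random $d$-subcube. The \emph{statistics problem} of Alon, Axenovich and Goldwasser~\cite{AAG} asks how likely $X$ can be to take a given value~$s$. The answer for large $n$ is the \emph{statistics constant}
$$
 \lambda(d,s):=\lim_{n\to\infty}\ \max_{S\subseteq\{0,1\}^n}\P(X=s).
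$$
(By averaging, the maximum is non-increasing in $n$.) Let $\nu(s)$ be the exponent of the largest power of two dividing $s$. It was shown in~\cite{AAG} that
\begin{equation}\label{eq:AAG}
 1-2^{-\nu(s)}\le \lambda(d,s)\le \Big(1-\frac1{4s-1}\Big)\Big(1+\frac1{d+1}\Big),\quad\mbox{for $1<s<2^{d-1}$.}
\end{equation}
Bodn\'ar and Pikhurko~\cite{BP} determined $\lambda(3,2)$, $\lambda(4,2)$ and $\lambda(4,4)$ by flag algebras.

The central open case is $s=1$, which is also the inducibility problem for a single vertex, studied by Goldwasser and Hansen~\cite{GH}. A random configuration of density $2^{-d}$ gives $\lambda(d,1)\ge 1/e$, and it was conjectured in~\cite{AAG} that $\lambda(d,1)\to 1/e$ as $d\to\infty$. This is the hypercube analogue of the edge-statistics conjecture for graphs, posed in~\cite{AHKT} and proved in~\cite{FS,KST,MMNT}. The known upper bounds are far from $1/e$: we have $3/4$ for large $d$ from~\cite{AAG}, while flag algebras give about $0.6026$ for $d=4$, see~\cite{AAG,BP}.

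Much more is known if the random subcube is replaced by a random affine flat of $\F_2^n$. For this version, Xu~\cite{Xu} showed that the order of magnitude of the minimum of $\P(X\ne s)$ is governed by $\nu(s)$. Chao, Xu and Zakharov~\cite{CXZ} sharpened this result and proved the $1/e$ bound. The latter proof uses that two parallel halves of a random flat are conditionally independent, which is false for subcubes. The two models can really behave differently. For flats, no odd value has probability above $1/2+o(1)$. For subcubes, the sequences of weight divisible by 3 give $\lambda(d,s)\ge 2/3$ for an odd $s$ close to $2^d/3$.

Here we show that this difference disappears when $X$ does not have a heavy tail. Call $S$ \emph{$(d,\delta)$-light} if
$$
 \E\big[\min(X,M)^3\big]\le M^{\delta}\quad\mbox{for some $M$ with $1/\delta\le M\le 2^d$.}
$$
For any fixed $\delta>0$ and large $d$, this holds if $\E X^3\le 2^{o(d)}$ (take $M=2^d$). It also holds if $X$ converges in distribution, as $d\to\infty$, to a variable with finite third moment (take $M$ to be a large constant).

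\begin{theorem}\label{th:main}
For every $\eps>0$ and every integer $s\ge1$ there is $\delta>0$ such that, for $n\ge 2d$, every $(d,\delta)$-light configuration $S\subseteq\{0,1\}^n$ satisfies
\begin{enumerate}[(a)]
\item $\P(X=1)\le 1/e+\eps$,
\item $\P(X=0)\ge e^{-\E X}-\eps$,
\item $\P(X=s)\le 1-2^{-\nu(s)-1}+\eps$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are best possible, and the term $2^{-\nu(s)-1}$ in (c) is sharp up to a factor of 2. We have not been able to remove the lightness assumption, so the conjecture is not settled in full. However, any counterexample must satisfy $\E[\min(X,M)^3]>M^\delta$ at every scale $M$ between a constant and $2^d$.

Theorem~\ref{th:main} follows from a general transference result. Call a random variable $Y$ \emph{$k$-affine} if it has the form
$$
 Y=\sum_{x\in\F_2^m:\ \phi_1(x)=\dots=\phi_k(x)=0} w(x),
$$
where $w:\F_2^m\to\{0,1,2,\dots\}$ is fixed and $\phi_1,\dots,\phi_k$ are independent uniformly random affine functions $\F_2^m\to\F_2$ (constants included). In a \emph{mixture} of such variables, $m$ and $w$ are first chosen at random.

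\begin{theorem}\label{th:transfer}
For every $\eps>0$ and all integers $k,K\ge1$ there is $\delta>0$ with the following property. If $n\ge 2d$ and $S\subseteq\{0,1\}^n$ is $(d,\delta)$-light, then there is a mixture $Y$ of $k$-affine variables such that $\E Y\le \E X$ and
$$
 |\P(X=s)-\P(Y=s)|\le\eps,\quad\mbox{for all $0\le s<K$.}
$$
\end{theorem}

No algebraic structure is assumed here. We prove that the tail condition creates it: for any bounded even number of points of $S$ in a typical subcube, their sum modulo 2 has weight either close to $0$ or close to $d/2$. The proof uses entropy and conditionally independent copies. This tool is familiar from information inequalities~\cite{ZY} and from work on Sidorenko's conjecture~\cite{Sz}.

Our two remaining results concern the statistics constant itself. If $s=o(d)$ is a large power of two, then~\eqref{eq:AAG} places $s(1-\lambda(d,s))$ between $1/4-o(1)$ and $1$. We show that the latter value is correct; see~\cite{CXZ} for the corresponding result on flats.

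\begin{theorem}\label{th:power}
If $s\to\infty$ and $s=o(d)$, then $\lambda(d,s)\le 1-(1-o(1))/s$. Hence $\lambda(d,s)=1-(1+o(1))/s$ if, additionally, $s$ is a power of two.
\end{theorem}

It was also asked in~\cite{AAG} whether $\min_s\lambda(d,s)$ tends to $\prod_{i\ge1}(1-2^{-i})=0.288\dots$, the lower bound proved there. A simple construction shows that it does not.

\begin{proposition}\label{pr:inf}
We have $\lambda(d,s)>0.324$ for all $d\ge 2$ and $0\le s\le 2^d$.
\end{proposition}

\medskip\noindent\textbf{Organisation of the paper.} Section~\ref{se:lower} describes the constructions and proves Proposition~\ref{pr:inf}. In Section~\ref{se:upper}, we derive Theorem~\ref{th:main} from Theorem~\ref{th:transfer}, which is then proved in Section~\ref{se:local}. Theorem~\ref{th:power} is proved in Section~\ref{se:power}. Some open questions are collected in Section~\ref{se:conclude}.

\section{Lower bounds}\label{se:lower}

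We recall two constructions from~\cite{AAG,GH} and check that they are light. In both, we fix $d$ and let $n\to\infty$.

\begin{itemize}
\item Include each vertex in $S$ independently with probability $\alpha2^{-d}$. By the bounded differences inequality, the law of $X$ tends in probability to the binomial law with parameters $2^d$ and $\alpha2^{-d}$. Thus, for fixed $\alpha$, the third moment of $X$ is bounded independently of $d$. Letting $d\to\infty$ shows that parts (a) and (b) of Theorem~\ref{th:main} are sharp.

\item Let $T\subseteq\F_2^{d-k}$, and let $v_1,\dots,v_n$ run through $\F_2^{d-k}$ as evenly as possible. Put $\psi(x):=\sum_i x_iv_i$ and $S:=\psi^{-1}(T)$. In the limit, $\psi$ maps the vertices of a random $d$-subcube to the vectors $b+\sum_i\omega_iu_i$, $\omega\in\{0,1\}^d$, where $b,u_1,\dots,u_d$ are independent and uniform. These vectors are 3-wise independent, so $\E X^3\le\alpha^3+3\alpha^2+\alpha$ with $\alpha:=2^k|T|$. The vectors $u_i$ span $\F_2^{d-k}$ with probability at least
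$$
 c_k:=\prod_{i>k}(1-2^{-i})\ge 1-2^{-k},
$$
and then every fibre of $\psi$ has exactly $2^k$ points in the subcube. Taking $k=\nu(s)$ and $|T|=s/2^k$ gives the lower bound in~\eqref{eq:AAG}, with $\E X^3=O(s^3)$.
\end{itemize}

Next, we combine the two constructions. A related perturbation was used by Xu~\cite{Xu} for $s\equiv\pm1\pmod 8$.

\begin{proof}[Proof of Proposition~\ref{pr:inf}]
If $s$ is even, then the second construction with $k=1$ gives $\lambda(d,s)\ge c_1>0.57$. Otherwise write $s=4u+r$ with $r\in\{1,3\}$, and take $k=2$. Let $S$ consist of $u$ fibres of $\psi$ and a random subset of one further fibre, with each of its points chosen independently with probability $r/4$. A subcube which meets each fibre in 4 points contains exactly $s$ points of $S$ with probability $4\cdot\frac14\cdot(\frac34)^3=\frac{27}{64}$. Thus $\lambda(d,s)\ge\frac{27}{64}\,c_2>0.324$.
\end{proof}

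\section{Upper bounds}\label{se:upper}

We need the following case of the Gowers--Cauchy--Schwarz inequality~\cite{Gow}. Let $A$ be a subset of a finite vector space $V$ over $\F_2$, and let $a\ge1$. Take independent uniform $b,u_1,\dots,u_a\in V$, and put $b_\omega:=b+\sum_i\omega_iu_i$ for $\omega\in\{0,1\}^a$. Define $z\ge0$ by $\P(b_\omega\in A\mbox{ for all }\omega)=z^{2^a}$. Then
\begin{equation}\label{eq:GCS}
 z\ge |A|/|V|\qquad\mbox{and}\qquad \P(b_\omega\in A\mbox{ for all }\omega\ne0)\le z^{2^a-1}.
\end{equation}

The next lemma adapts known results on flats to multisets. The argument for (a) is that of Chao, Xu and Zakharov~\cite{CXZ}. For sets, (c) is due to Xu~\cite{Xu}.

\begin{lemma}\label{lm:affine}
Let $Y$ be a $k$-affine variable, and let $a,s\ge1$ be integers. Then
\begin{enumerate}[(a)]
\item $\P(Y=1)\le (1-2^{-a})^{2^a-1}+2^{-k}$,
\item $\P(Y=0)\ge \max(1-2^{-a}\,\E Y,\,0)^{2^a}-2^{-k}$,
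\item $\P(Y=s)\le 1-2^{-\nu(s)-1}+2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V:=\F_2^{k+a}$, let $\phi:\F_2^m\to V$ be a uniformly random affine map, and let $f(v)$ be the total $w$-weight of $\phi^{-1}(v)$. The sum of $f$ over any fixed $a$-dimensional flat of $V$ has the same law as $Y$. Take $b,u_1,\dots,u_a$ as above, and let $Y_i$ be the sum of $f(b_\omega)$ over all $\omega$ supported on the first $i$ coordinates. The vectors $u_1,\dots,u_a$ are linearly dependent with probability less than $2^{-k}$. So it is enough to prove the bounds for $Y_a$, conditioned on $\phi$ and without the terms $2^{-k}$.

Apply~\eqref{eq:GCS} to $A:=\{v:f(v)=0\}$. We have $\P(Y_a=0)=z^{2^a}$ and $z\ge 1-\E f(b)=1-2^{-a}\,\E Y$, which gives (b). By symmetry between the points $b_\omega$,
$$
 z^{2^a}+2^{-a}\,\P(Y_a=1)\le \P(b_\omega\in A\mbox{ for all }\omega\ne0)\le z^{2^a-1}.
$$
Maximising $2^az^{2^a-1}(1-z)$ over $z$ gives (a).

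For (c), take $a:=\nu(s)+1$ and $s_i:=2^{i-a}s$. Given $u_1,\dots,u_{i-1}$, the variable $Y_i$ is a sum of two independent copies of $Y_{i-1}$. Let $x$ be the conditional probability that $Y_{i-1}\ne s_{i-1}$. For $Y_i=s_i$ to hold, the two copies must both equal $s_{i-1}$ or lie on opposite sides of it. This has conditional probability at most $(1-x)^2+x^2/2\le 1-x/2$. Hence $\P(Y_i\ne s_i)\ge\frac12\P(Y_{i-1}\ne s_{i-1})$. Since $s_0$ is not an integer, we get $\P(Y_a\ne s)\ge2^{-a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:transfer}]
The function $x\mapsto\max(1-2^{-a}x,0)^{2^a}$ is convex and non-increasing. Thus Lemma~\ref{lm:affine} also holds for mixtures, and $\E Y$ in (b) may be replaced by any larger number. As $a\to\infty$, this function tends to $e^{-x}$ uniformly on $[0,\infty)$, and $(1-2^{-a})^{2^a-1}\to1/e$. Choose $a$ and $k$ large, and apply Theorem~\ref{th:transfer} with $\eps/2$ and $K=s+1$.
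\end{proof}

\section{Local structure of light configurations}\label{se:local}

We write $H$ for entropy, $D(\cdot\,\|\,\cdot)$ for relative entropy (both with natural logarithms), and $\CL(\cdot)$ for the law of a random variable. We use the submodularity of $H$, the chain rule for $D$, Pinsker's inequality, and the following consequence of the data processing inequality (see e.g.~\cite{CT}):
\begin{equation}\label{eq:DP}
 P(A)\log(1/Q(A))\le D(P\,\|\,Q)+\log2,\quad\mbox{for every event $A$.}
\end{equation}

\subsection{Reduction to small codimension}

A \emph{facet} of $\{0,1\}^N$ is an $(N-1)$-subcube. Let $\mu$ be the uniform distribution on the $2N$ facets. For a facet $h$, put $h(y):=1$ if $y\in h$ and $h(y):=-1$ otherwise. Given $Z\subseteq\{0,1\}^N$ and a sequence of facets $\bh=(h_1,h_2,\dots)$, write
$$
 Z_i:=Z\cap h_1\cap\dots\cap h_i.
$$
The \emph{standard sequence} of length $j$ is uniformly distributed among the sequences of $j$ facets that fix distinct coordinates. For this sequence, $|Z_j|$ has the law of $X(Z,N-j)$.

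\begin{proposition}\label{pr:reduced}
Fix $\eps\in(0,1)$ and integers $k,K\ge1$. Consider a sequence of triples $(N,j,Z)$ such that, for the standard sequence of length $j$,
\begin{equation}\label{eq:tame}
 j\to\infty,\qquad j=o(N),\qquad \E|Z_j|^3\le e^{o(j)}.
\end{equation}
Then there are mixtures $Y$ of $k$-affine variables with $\E Y\le\E|Z_j|$ and $|\P(|Z_j|=s)-\P(Y=s)|\le\eps/2+o(1)$ for all $0\le s<K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:transfer}, assuming Proposition~\ref{pr:reduced}]
Suppose that there is a sequence of counterexamples with $\delta\to0$. Then $M\to\infty$ and $\tau:=\max\{1,\E[\min(X,M)^3]\}=M^{o(1)}$. Choose integers $j\to\infty$ with $\log\tau=o(j)$ and $j=o(\log M)$. As $M\le2^d$, we have $j=o(d)$, so $N:=d+j\le n$.

Let $Q$ be a random $N$-subcube of $Q_n$, and view $Z:=S\cap Q$ as a subset of $\{0,1\}^N$. A random $d$-subcube of $Q$ is a uniform $d$-subcube of $Q_n$. Splitting $Q$ randomly into $2^j$ parallel $d$-subcubes, we get
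$$
 \P(|Z|>M)\le 2^j\,\P(X>2^{-j}M)\le 2^{4j}\tau/M^3=o(1).
$$
If $|Z|\le M$, then $X=\min(X,M)$ inside $Q$. By Markov's inequality, all but an $o(1)$-fraction of the subcubes $Q$ therefore satisfy $\E[X^3\mid Q]\le j\tau=e^{o(j)}$. Proposition~\ref{pr:reduced} applies to these subcubes, with a uniform error term since we may apply it to the worst one. Mix the resulting variables $Y$ over $Q$, taking $Y=0$ for the exceptional $Q$. This gives the conclusion of Theorem~\ref{th:transfer} for all late terms of the sequence, a contradiction.
\end{proof}

For the rest of this section, we assume~\eqref{eq:tame}. All asymptotic notation refers to this sequence or its subsequences, and \emph{whp} means with probability $1-o(1)$.

\subsection{Realisable types}

The \emph{type} of a tuple $\by=(y_1,\dots,y_r)\in Z^r$ is the law of $(h(y_1),\dots,h(y_r))$ for $h\sim\mu$. It is invariant under changing all signs. For a random vector $\sigma\in\{\pm1\}^r$ with law $\pi$ and a set $I\subseteq[r]:=\{1,\dots,r\}$, put
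$$
 \pi(I):=\P(\sigma_i=1\mbox{ for all }i\in I)\qquad\mbox{and}\qquad \hat\pi(I):=\E\prod_{i\in I}\sigma_i.
$$
Call $\pi$ \emph{affine} if $\hat\pi(I)\in\{0,1\}$ for all $I$. In this case the sets with $\hat\pi(I)=1$ are closed under symmetric differences, so $\pi$ is the uniform distribution on a subgroup of $\{\pm1\}^r$. The \emph{overlap} of two points is
$$
 q(y,z):=\E_{h\sim\mu}\,h(y)h(z)=1-2\operatorname{dist}(y,z)/N.
$$

If a tuple lies in a $p$-fraction of all facets, then it lies in each successive facet of the standard sequence with conditional probability at least $p-j/N$. Thus~\eqref{eq:tame} has the following consequence for fixed $p>0$ and $r\le3$:
\begin{equation}\label{eq:count}
 \mbox{at most $p^{-j}e^{o(j)}$ tuples in $Z^r$ lie in a $(p-o(1))$-fraction of all facets.}
\end{equation}
In particular, $|Z|\le2^je^{o(j)}$. This is the only way in which we use the third moment.

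A \emph{witness} for a distribution $\pi$ on $\{\pm1\}^r$ consists of jointly distributed random $\by\in Z^r$ and $\bh=(h_1,\dots,h_\ell)$, defined along some subsequence, such that
\begin{enumerate}[(W1)]
\item $\ell=j-o(j)$ and $\CL(\bh)\le e^{o(j)}\mu^\ell$ pointwise,
\item all entries of $\by$ lie in $Z_\ell$,
\item the type of $\by$ is $\pi+o(1)$, uniformly over all outcomes.
\end{enumerate}
Call $\pi$ \emph{realisable} if it has a witness. Marginals of realisable distributions are realisable. Note that the standard sequence satisfies (W1), since its law is at most $(1-j/N)^{-j}\mu^j$. Also, (W1) is preserved if we delete the last $o(j)$ facets or condition on an event of probability $e^{-o(j)}$. Our aim is to prove that every realisable distribution is affine.

\begin{lemma}\label{lm:limit}
Suppose that $(\by,\bh)$ satisfies (W1) and (W2). Then, along a subsequence, the random type of $\by$ converges in law, and every $\pi$ in the support of the limit is realisable.
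\end{lemma}

\begin{proof}
The convergence follows by compactness. For every fixed $\eta>0$, the probability that the type is within $\eta$ of $\pi$ is eventually bounded away from $0$. Let $\eta\to0$ so slowly that this probability is at least $1/j$, and condition on this event.
\end{proof}

For $I\subseteq[r]$, write $\by_I:=(y_i)_{i\in I}$, and let $\mu_I$ be the uniform distribution on the facets containing all entries of $\by_I$.

\begin{lemma}\label{lm:entropy}
Let $(\by,\bh)$ be a witness for $\pi$, and let $I\subseteq[r]$. Then $\pi(I)\ge2^{-|I|}$ and
\begin{equation}\label{eq:H}
 H(\by_I)\ge -j\log\pi(I)-o(j).
\end{equation}
If $|I|\le3$ or $\pi(I)=2^{-|I|}$, then we have equality in~\eqref{eq:H} up to $o(j)$, and
\begin{equation}\label{eq:D}
 \E\, D\big(\CL(\bh\mid\by_I)\,\big\|\,\mu_I^\ell\big)=o(j).
\end{equation}
\end{lemma}

\begin{proof}
By (W1)--(W3), each value of $\by_I$ has probability at most $e^{o(j)}(\pi(I)+o(1))^\ell$. There are at most $|Z|^{|I|}\le2^{|I|j}e^{o(j)}$ values. This gives the first two claims, as well as the equality when $\pi(I)=2^{-|I|}$. If $|I|\le3$, then the equality follows from~\eqref{eq:count}. Finally, the left-hand side of~\eqref{eq:D} equals
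$$
 D\big(\CL(\bh)\,\|\,\mu^\ell\big)+H(\by_I)-H(\by_I\mid\bh)+\ell\log\pi(I)+o(j),
$$
which is at most $o(j)$ by (W1) and the equality just proved.
\end{proof}

We abbreviate $C\cup\{a\}$ to $Ca$, and so on. Let $\pi$ be realisable, let $|C|\le2$, and let $a,b\notin C$ be distinct. Submodularity gives $H(\by_{Cab})+H(\by_C)\le H(\by_{Ca})+H(\by_{Cb})$. Lemma~\ref{lm:entropy} bounds the left-hand side from below and determines the right-hand side, so
\begin{equation}\label{eq:super}
 \pi(Cab)\,\pi(C)\ge\pi(Ca)\,\pi(Cb).
\end{equation}

The next lemma lets us duplicate a point.

\begin{lemma}\label{lm:glue}
Let $\pi$ be a realisable distribution with index set $Ca$, where $|C|\in\{1,2\}$. Then there is a realisable distribution with index set $Cab$ under which
\begin{enumerate}[(i)]
\item both $(\sigma_C,\sigma_a)$ and $(\sigma_C,\sigma_b)$ have law $\pi$,
\item given any value of $\sigma_C$, the signs $\sigma_a$ and $\sigma_b$ have non-negative covariance,
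\item given a value of $\sigma_C$ whose entries are all equal, $\sigma_a$ and $\sigma_b$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a witness $(\by,\bh)$. Apply~\eqref{eq:D} to $I=C$ and $I=Ca$, and expand by the chain rule. By averaging, there is an index $i=\ell-o(j)$ such that, for both sets $I$,
$$
 \E\,D\big(\CL(h_i\mid\by_I,h_1,\dots,h_{i-1})\,\big\|\,\mu_I\big)=o(1).
$$
Put $\CF:=(\by_C,h_1,\dots,h_{i-1})$, $m(h):=\P(y_a\in h\mid\CF)$ and $\beta:=\pi(Ca)/\pi(C)$. Let $\approx$ mean that the expected $L^1$-distance is $o(1)$. By Pinsker's inequality,
$$
 \CL(h_i\mid\CF,y_a)\approx\mu_{Ca}\approx\beta^{-1}\mathbf 1_{\{h\ni y_a\}}\,\mu_C.
$$
Averaging over $y_a$ gives $\CL(h_i\mid\CF)\approx\beta^{-1}m\,\mu_C$. Since also $\CL(h_i\mid\CF)\approx\mu_C$, we obtain
\begin{equation}\label{eq:flat}
 \E\ \E_{h\sim\mu_C}|m(h)-\beta|=o(1).
\end{equation}

Let $y_b$ be a conditionally independent copy of $y_a$ given $\CF$. The tuple $(\by_C,y_a,y_b)$ and the sequence $(h_1,\dots,h_{i-1})$ satisfy (W1) and (W2). Let $\Pi$ be the random limit type from Lemma~\ref{lm:limit}. Almost surely, $\Pi$ is realisable and satisfies (i).

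Given $\CF$, a fixed facet $h$ contains both $y_a$ and $y_b$ with probability $m(h)^2$. So~\eqref{eq:flat} gives $\E\,\Pi(Cab)=\pi(C)\beta^2$. On the other hand, $\Pi(Cab)\ge\pi(C)\beta^2$ almost surely by~\eqref{eq:super}. Hence equality holds almost surely. This is (iii) for the all-plus value of $\sigma_C$, and the all-minus value follows by changing all signs.

It remains to satisfy (ii) when $|C|=2$ and $\sigma_C=\pm(1,-1)$. The two covariances are equal, and we may assume that these values have positive probability. Let $h$ be a random facet with pattern $(1,-1)$ on $\by_C$. The inequality $\E[m(h)^2]\ge(\E\,m(h))^2$ shows that the covariance under $\Pi$ has non-negative expectation. So it is non-negative for some realisable value of $\Pi$ satisfying (i) and (iii).
\end{proof}

We now come to the key step. The idea is that duplicating the middle of a path makes its two ends negatively correlated, which~\eqref{eq:super} forbids.

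\begin{lemma}\label{lm:pairs}
Every realisable distribution on $\{\pm1\}^2$ is affine.
\end{lemma}

\begin{proof}
Let $\beta:=\P(\sigma_1=\sigma_2)$ and $\gamma:=1-\beta$. By Lemma~\ref{lm:entropy}, $\beta\ge1/2$. Suppose that $1/2<\beta<1$. Lemma~\ref{lm:glue} with $|C|=1$ gives a realisable law of $(\sigma_x,\sigma_y,\sigma_z)$ in which, given $\sigma_z$, the signs $\sigma_x$ and $\sigma_y$ independently agree with it with probability $\beta$. Put
$$
 u:=\P(\sigma_x=\sigma_y=1)=\frac{\beta^2+\gamma^2}2,\qquad v:=\P(\sigma_x=1,\ \sigma_y=-1)=\beta\gamma.
$$
Apply Lemma~\ref{lm:glue} again, with $C=\{x,y\}$, to get a duplicate $z'$ of $z$. Let $P_{\pm\pm}$ be the probability that $(\sigma_x,\sigma_y)$ has the indicated signs and $\sigma_z=\sigma_{z'}=1$. By (ii) and (iii),
$$
 P_{++}=\frac{\beta^4}{4u},\qquad P_{--}=\frac{\gamma^4}{4u},\qquad P_{+-},\,P_{-+}\ge\frac{\beta^2\gamma^2}{4v}.
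$$
Inequality~\eqref{eq:super} with $C=\{z,z'\}$ simplifies to $P_{++}P_{--}\ge P_{+-}P_{-+}$. Thus $u\le v$, which contradicts $u-v=(\beta-\gamma)^2/2>0$.
\end{proof}

To pass to longer tuples, we need to know that close points are rarely separated. For $\bh$ satisfying (W1), call an integer $t=o(j)$ \emph{admissible} if $t\to\infty$, $\CL(\bh)\le e^{o(t)}\mu^\ell$ and $|Z|\le2^\ell e^{o(t)}$. Any $t=o(j)$ that grows fast enough is admissible.

\begin{lemma}\label{lm:close}
Let $t$ be admissible, let $\eta=o(1)$, and fix $c>0$. Then whp there are no $y,z\in Z_{\ell-t}$ at distance at most $\eta N$ such that $h_i(y)\ne h_i(z)$ for at least $ct$ of the last $t$ facets $h_i$.
\end{lemma}

\begin{proof}
Under $\mu^\ell$, the expectation of $|Z_{\ell-t}|$ is at most $2^te^{o(t)}$. If $|Z_{\ell-t}|\le3^t$, then the union bound shows that such a pair exists with conditional probability at most $9^t\,2^t\eta^{ct}$. So the event in question has $\mu^\ell$-measure at most $(2/3)^te^{o(t)}$. This is still $o(1)$ after multiplying by $e^{o(t)}$.
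\end{proof}

\begin{proposition}\label{pr:affine}
Every realisable distribution is affine.
\end{proposition}

\begin{proof}
Take a counterexample $\pi$ on $\{\pm1\}^r$ with $r$ minimal, so that $\theta:=\hat\pi([r])\notin\{0,1\}$. If $\hat\pi(I)=1$ for a non-empty proper subset $I$, then $\theta=\hat\pi([r]\setminus I)$, contradicting minimality. So all such coefficients vanish, and $\pi$ gives mass $2^{-r}(1+\theta\sigma_1\cdots\sigma_r)$ to each $\sigma$. By Lemma~\ref{lm:entropy}, $0<\theta<1$.

Let $(\by,\bh)$ be a witness, and let $C:=[r-1]$. Since $\pi(C)=2^{-|C|}$, we can apply~\eqref{eq:D} to $C$. Choose an admissible $t$ for which that divergence is $o(t)$. Put $\CF:=(\by_C,h_1,\dots,h_{\ell-t})$. Let $z$ be a copy of $y_r$ given $\CF$, conditionally independent of $(y_r,\bh)$.

First, we show that $z$ is often close to $y_r$. The function $g(h):=\E[h(y_r)\mid\CF]$ has inner product $\theta+o(1)$ with $h\mapsto\prod_{i\in C}h(y_i)$ in $L^2(\mu)$. Hence
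$$
 \E\,q(y_r,z)=\E\,\|g\|_{L^2(\mu)}^2\ge\theta^2-o(1).
$$
Both points lie in $Z_{\ell-t}$. By Lemmas~\ref{lm:limit} and~\ref{lm:pairs}, along a subsequence their overlap converges in law to a $\{0,1\}$-valued variable. So, for some $\eta=o(1)$, we have $\operatorname{dist}(y_r,z)\le\eta N$ with probability at least $\theta^2-o(1)$.

Next, we show that the last $t$ facets separate these points many times. The type of $(\by_C,z)$ is $\pi+o(1)$, so a facet drawn from $\mu_C$ misses $z$ with probability $(1-\theta)/2+o(1)$. Under $\mu_C^t$, the event that fewer than $(1-\theta)t/4$ facets miss $z$ therefore has probability $e^{-\Omega(t)}$. The law of the last $t$ facets given $(\CF,z)$ is the same as their law given $\CF$. By the chain rule, its expected divergence from $\mu_C^t$ is $o(t)$. By~\eqref{eq:DP}, whp at least $(1-\theta)t/4$ of these facets miss $z$. All of them contain $y_r$, and we have a contradiction to Lemma~\ref{lm:close}.
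\end{proof}

\subsection{Proof of Proposition~\ref{pr:reduced}}

Let $\bh$ be the standard sequence of length $j$, let $t$ be admissible, and put $L:=\lceil2^{k+3}K/\eps\rceil$. There is $\eta=o(1)$ such that the following event $\mathcal G$ holds whp:
\begin{center}
every $KL$-tuple of points of $Z_{j-t}$ has type within $\eta$ of an affine distribution.
\end{center}
Indeed, otherwise, along a subsequence and with probability bounded away from $0$, some such tuple would have type bounded away from all affine distributions. Conditioning on this event and applying Lemma~\ref{lm:limit} would contradict Proposition~\ref{pr:affine}.

If $\mathcal G$ holds, then any two points of $Z_{j-t}$ are at distance $o(N)$ or $N/2+o(N)$. So being at distance at most $N/4$ is an equivalence relation on $Z_{j-t}$. Choose a representative in each class, depending on $Z_{j-t}$ only, and let $\rho(y)$ represent the class of $y$.

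Let $W$ consist of the lexicographically first $\min(|Z_j|,K)$ points of $Z_j$, and let $R:=h_{j-k+1}\cap\dots\cap h_j$. By Lemma~\ref{lm:close}, for every fixed $c>0$, whp at most $Kct$ of the last $t$ facets miss some $\rho(y)$ with $y\in W$. Permuting these facets preserves the law of $\bh$ and changes neither $\rho$ nor $W$. So any given one of them misses such a point with probability $o(1)$. Hence whp
\begin{equation}\label{eq:reps}
 \rho(y)\in R,\quad\mbox{for all $y\in W$.}
\end{equation}

Now expose $h_1,\dots,h_{j-k}$. If $\mathcal G$ fails, put $Y:=0$. Otherwise define $B\subseteq Z_{j-k}$ as follows.
\begin{enumerate}[(1)]
\item If $Z_{j-k}$ meets at least $L$ classes, take one point from each of $L$ such classes.
\item If not, take $K$ points of $Z_{j-k}$ from each class, or all of them if there are fewer.
\end{enumerate}
As $|B|\le KL$, the type of $B$ is within $o(1)$ of the uniform distribution on a subgroup $G\subseteq\{\pm1\}^B$. This subgroup contains the all-minus vector $-\mathbf 1$, because types are invariant under changing all signs. The homomorphisms $\chi:G\to\{\pm1\}$ with $\chi(-\mathbf 1)=-1$ form an affine space over $\F_2$. Evaluation at a uniform element of $G$ is a uniformly random affine function on this space (written multiplicatively). Each $y\in B$ gives such a homomorphism, namely the projection to the coordinate $y$. Let $w(\chi)$ be the number of $y\in B$ giving $\chi$, and let $Y$ be the corresponding $k$-affine variable.

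The conditional law of the last $k$ facets is within $O(kj/N)=o(1)$ of $\mu^k$ in total variation. So the conditional law of $|B\cap R|$ is within $o(1)$ of that of $Y$. The conditional mean of $Y$ is $2^{-k}|B|\le2^{-k}|Z_{j-k}|$, so the resulting mixture satisfies $\E Y\le\E|Z_j|$.

It remains to show that $\min(|B\cap R|,K)=|W|$ with probability at least $1-\eps/2-o(1)$. Since $B\cap R\subseteq Z_j$, it is enough to have $|B\cap R|\ge|W|$.

In case (1), the points of $B$ give distinct homomorphisms. Thus $Y$ is a sum of $L$ pairwise independent indicators and has mean $2^{-k}L\ge8K/\eps$. By Chebyshev's inequality, $Y\ge K\ge|W|$ with probability at least $1-\eps/2$.

In case (2), each $y\in B$ is at distance $o(N)$ from $\rho(y)$, and both points are determined before the last $k$ facets are drawn. So whp, for all $y\in B$, we have $y\in R$ if and only if $\rho(y)\in R$. Together with~\eqref{eq:reps}, this shows that $R$ contains all points of $B$ from every class that meets $W$. Each class has at least as many points in $B$ as in $W$. Therefore $|B\cap R|\ge|W|$, as required.\qed

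\section{Statistics constant for powers of two}\label{se:power}

The upper bound in~\eqref{eq:AAG} was obtained by looking inside $(d+2)$-subcubes. We use $(d+r)$-subcubes for a large constant $r$. As in the argument for flats in~\cite{CXZ}, the main contribution comes from the cases in which a single Fourier coefficient is responsible for the failure.

\begin{proof}[Proof of Theorem~\ref{th:power}]
Fix an integer $r\ge2$ and a real $\eta\in(0,1)$. Let $n\ge N:=d+r$, and let $S\subseteq\{0,1\}^n$ satisfy $\P(X\ne s)\le1/s$ (otherwise there is nothing to prove). A random $N$-subcube contains exactly $2^rs$ points of $S$ with probability at least $1-2^r/s=1-o(1)$. So it is enough to bound $\P(|Z_r|\ne s)$ from below for each $Z\subseteq\{0,1\}^N$ of size $2^rs$. Up to an error of $r^2/N=o(1/s)$, we may draw $h_1,\dots,h_r$ independently from $\mu$. Let $p:=\P(|Z_r|\ne s)$ in this model. We may assume that $p\le1/s$.

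Below, $y$ and $z$ are independent uniform points of $Z$. For non-empty $I\subseteq[r]$, define
$$
 \beta_I:=\E_y\prod_{i\in I}h_i(y),\qquad\mbox{so that}\qquad \frac{|Z_r|}s=1+\sum_{I\ne\emptyset}\beta_I.
$$
Replacing $h_i$ by its complement preserves the law of $\bh$ and negates $\beta_I$ for all $I\ni i$. If some $\beta_I$ is non-zero, then one of the $2^r$ ways of making such replacements gives $|Z_r|\ne s$. Hence
\begin{equation}\label{eq:nonzero}
 \P(\beta_I\ne0\mbox{ for some }I)\le2^rp.
\end{equation}

We have $\E\beta_I^2=\E\,q(y,z)^{|I|}$; in particular, $\E\,q(y,z)\ge0$. Using $(1+q)^r\ge1+rq$ for $y\ne z$, and $q=1$ for $y=z$, we get
\begin{equation}\label{eq:var}
 \sum_{I\ne\emptyset}\E\beta_I^2=\E(1+q(y,z))^r-1\ge\frac{2^r-1-r}{2^rs}.
\end{equation}

Call $\beta_I$ \emph{large} if $|\beta_I|>2^{-r}\eta$. For any $g:Z\to\{\pm1\}$, the Cauchy--Schwarz inequality and~\eqref{eq:nonzero} give
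$$
 \E_{h\sim\mu}\big(\E_y\,g(y)h(y)\big)^2=\E\,g(y)g(z)q(y,z)\le\big(\E\beta_{\{1,2\}}^2\big)^{1/2}\le(2^rp)^{1/2}=o(1).
$$
So if $i\in I\setminus J$, then, conditioned on all facets except $h_i$, the coefficient $\beta_I$ is large with probability $o(1)$. By~\eqref{eq:nonzero}, two distinct coefficients are both large with probability $o(p)$.

Suppose that at most one coefficient is large. If some $|\beta_I|$ exceeds $\eta$, then it exceeds the sum of the absolute values of all the others. In this case $|Z_r|\ne s$, and the sum of the squares is at most $1+\eta^2$. Otherwise the sum of the squares is at most $2\eta^2$. Using~\eqref{eq:nonzero} once more, we obtain
$$
 \sum_{I\ne\emptyset}\E\beta_I^2\le\big(1+\eta^2+2^{r+1}\eta^2+o(1)\big)\,p.
$$
Compare this with~\eqref{eq:var}. Letting first $\eta\to0$ and then $r\to\infty$ gives $\P(X\ne s)\ge(1-o(1))/s$. The second claim of the theorem now follows from the lower bound in~\eqref{eq:AAG}.
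\end{proof}

\section{Concluding Remarks}\label{se:conclude}

The main remaining problem is to prove Theorem~\ref{th:main}(a) for all configurations. Our argument needs the counting bound~\eqref{eq:count} for triples. Without it, the facets that define a subcube need not look uniform given a few of the points inside it, and both~\eqref{eq:super} and Lemma~\ref{lm:glue} lose their proofs. Natural test cases are unions of Hamming balls centred at the words of a code, whose points come in large clusters. We do not know any configuration, of this or any other kind, that beats $1/e$ in the limit.

An intermediate question is whether the condition $\E X=O(1)$ is enough. By Theorem~\ref{th:main}, a counterexample to this would have $X$ bounded in probability, while each of its limit distributions would have infinite third moment.

For flats, Chao, Xu and Zakharov~\cite{CXZ} proved that the minimum of $\P(X\ne s)$ is $(1+o(1))2^{-\nu(s)}$ when $\nu(s)$ and $d-\nu(s)$ are large. Theorem~\ref{th:power} establishes the same for subcubes if $s=o(d)$ is a power of two. Theorem~\ref{th:main}(c) gives the right order of magnitude for every fixed $s$, but only for light configurations. It would be interesting to decide whether $\limsup_{d\to\infty}\lambda(d,s)\le1/2$ for every odd $s$. Any bound below 1 that does not depend on $s$ would already be new.

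\begin{thebibliography}{99}

\bibitem{AAG} N.~Alon, M.~Axenovich and J.~Goldwasser, \emph{On hypercube statistics}, arXiv:2410.20498, 2024.

\bibitem{AHKT} N.~Alon, D.~Hefetz, M.~Krivelevich and M.~Tyomkyn, \emph{Edge-statistics on large graphs}, Combin. Probab. Comput. \textbf{29} (2020), 163--189.

\bibitem{BP} L.~Bodn\'ar and O.~Pikhurko, \emph{Some exact values of the inducibility and statistics constants for hypercubes}, arXiv:2503.03408, 2025.

\bibitem{CXZ} T.-W.~Chao, Z.~Xu and D.~Zakharov, \emph{Asymptotically sharp bounds for affine subspace statistics in $\F_2^n$}, arXiv:2607.25920, 2026.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{FS} J.~Fox and L.~Sauermann, \emph{A completion of the proof of the edge-statistics conjecture}, Adv. Comb. (2020), Paper No.~4.

\bibitem{GH} J.~Goldwasser and R.~Hansen, \emph{Inducibility in the hypercube}, arXiv:2209.04740, 2022.

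\bibitem{Gow} W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{KST} M.~Kwan, B.~Sudakov and T.~Tran, \emph{Anticoncentration for subgraph statistics}, J. London Math. Soc. \textbf{99} (2019), 757--777.

\bibitem{MMNT} A.~Martinsson, F.~Mousset, A.~Noever and M.~Truji\'c, \emph{The edge-statistics conjecture for $\ell\ll k^{6/5}$}, Israel J. Math. \textbf{234} (2019), 677--690.

\bibitem{Sz} B.~Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738, 2014.

\bibitem{Xu} Z.~Xu, \emph{Affine subspace statistics in the hypercube}, arXiv:2604.13402, 2026.

\bibitem{ZY} Z.~Zhang and R.~W.~Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Trans. Inform. Theory \textbf{44} (1998), 1440--1452.

\end{thebibliography}

\end{document}
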